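\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\NDP}{\mathrm{NDP}}

\begin{document}

\title{Distilled Sensing: A Short Proof from the Signs of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haupt, Castro and Nowak proved that their adaptive sampling procedure,
Distilled Sensing (DS), detects sparse signals of constant amplitude in
Gaussian noise, and localizes them as soon as the amplitude diverges. This
note proves their theorem in about a page, for the same procedure, budget
and estimator. The components retained by DS are compared with those whose
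noise has been positive at every step. After this comparison, only the
inequalities of Markov and Chebyshev and one Gaussian tail bound are needed.
The argument also reduces the amplitude required for detection by a factor
of at least two.
\end{abstract}

\section{Introduction}

A sparse signal in Gaussian noise is much easier to find when early
measurements may guide later ones. Haupt, Castro and Nowak \cite{HCN}
quantified this gain in the following model. An unknown vector
$x\in[0,\infty)^p$ has support $\cS=\{i:x_i\neq0\}$, of size $s$. It is
measured in $k$ steps,
\begin{equation*}
  y_{i,j}=x_i+\gamma_{i,j}^{-1/2}\,w_{i,j},
  \qquad i=1,\dots,p,\quad j=1,\dots,k,
\end{equation*}
where the $w_{i,j}$ are independent $\mathcal N(0,1)$ variables. The
precisions $\gamma_{i,j}\ge0$ may be chosen using the data from earlier
steps, subject to the budget $\sum_{i,j}\gamma_{i,j}\le p$. Precision zero
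means that no measurement is made. The \emph{detection} problem is to test
whether $x=0$, and the \emph{localization} problem is to estimate $\cS$.

Suppose that $s=p^{1-\beta}$. If the budget is spent uniformly in a single
step, amplitudes of order $\sqrt{\log p}$ are needed for detection when
$\beta>1/2$ \cite{Ingster,DJ}, and for localization by thresholding for
every $\beta\in(0,1)$ \cite[Thm.~II.3]{HCN}. The main theorem of \cite{HCN}
states that Distilled Sensing (DS) needs only a constant amplitude for the
first task, and an arbitrarily slowly diverging one for the second.

Our contribution is a short, self-contained proof of that theorem. The
difficulty in analyzing DS is that the survivors of each step share its
budget, so the noise level is random and couples all the components. Two
observations remove this difficulty. First, the noise level has no effect on
the sign of the noise, and signs alone settle the fate of every null
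component and of enough signal components for detection. Second, Chebyshev's
bound on the chance of losing a signal component is \emph{linear} in the
noise variance, so only the mean of that variance has to be known.

Section~\ref{sec:review} recalls the procedure and the earlier analyses. The
theorem is stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. Section~\ref{sec:remarks} discusses sparser
signals. The appendix concerns only that extension.

\section{Review of Distilled Sensing and Earlier Analyses}\label{sec:review}

DS takes as input budgets $R_1,\dots,R_k>0$ with $\sum_jR_j\le p$, and starts
from $I_1=\{1,\dots,p\}$. At step $j$ it divides $R_j$ equally among the
components in $I_j$, and so observes
\begin{equation}\label{eq:obs}
  y_{i,j}=x_i+\sigma_jw_{i,j}\quad(i\in I_j),
  \qquad\text{where }\sigma_j^2:=|I_j|/R_j .
\end{equation}
It then retains $I_{j+1}=\{i\in I_j:y_{i,j}>0\}$. An estimate $\hS$ of the
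support is judged by its false-discovery and non-discovery proportions,
\begin{equation*}
  \FDP(\hS)=\frac{|\hS\setminus\cS|}{|\hS|},\qquad
  \NDP(\hS)=\frac{|\cS\setminus\hS|}{|\cS|},
\end{equation*}
with the convention $0/0=0$.

DS was studied first in \cite{HCN09} and then in \cite{HCN}; see also the
survey \cite{HN}. The proof in \cite{HCN} uses five lemmas. It bounds the
numbers of surviving null and signal components from both sides at every
step, using the inequalities of Hoeffding and Chernoff. It then propagates
these bounds by induction and estimates the resulting product of retention
rates. We know of no shorter earlier proof of the theorem. Castro
\cite[Sec.~3.2]{Castro} uses its detection part as a black box.

Short analyses do exist for related procedures, and these are the closest
precedents for ours. They are the Sequential Thresholding of Malloy and Nowak
\cite{MN11,MN14} and its variant in \cite[Prop.~4.1]{Castro}. There the
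precision of each measurement is fixed in advance, so the coupling described
above is absent. The goal is exact recovery, and the amplitude must be at
least of order $\sqrt{\log s}$, so these results do not imply the DS theorem.
We take from \cite{MN11} the observation that a null component survives $j$
steps with probability $2^{-j}$, the resulting bound on the expected number
of survivors, and the use of a union bound over the steps. The union bound
over nulls at the last step follows \cite{HCN}. What we add is the sign
argument for \emph{signal} components, and the treatment of the random noise
level through its mean.

\section{Main Result: Adaptive Localization and Detection}\label{sec:main}

Throughout, $\log$ is the natural logarithm, limits are taken as
$p\to\infty$, and $c_1,c_k\in(0,1)$ and $\delta>1/2$ are constants. As in
\cite{HCN}, DS is run with $k=\max\{\lceil\log_2\log p\rceil,0\}+2$ steps and
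with budgets satisfying
\begin{equation}\label{eq:budget}
  R_1=c_1p,\qquad R_k=c_kp,\qquad
  R_{j+1}/R_j\ge\delta\quad(1\le j\le k-2).
\end{equation}
The support estimate is
\begin{equation*}
  \hS:=\{i\in I_k:y_{i,k}>\tau\},\qquad \tau:=\sqrt{2/c_k}.
\end{equation*}

\begin{theorem}\label{thm:main}
Fix $\beta\in(0,1)$. Suppose that $x\ge0$ has $s=p^{1-\beta}$ non-zero
components, each at least $\mu=\mu(p)$.
\begin{enumerate}
\item[(i)] If $\mu\to\infty$, then $\FDP(\hS)\to0$ and $\NDP(\hS)\to0$ in
  probability.
\item[(ii)] If $\mu\ge\tau$, then $\Pr(\hS=\emptyset)\to0$. If instead $x=0$,
  then $\Pr(\hS=\emptyset)\to1$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm.~III.1]{HCN}, where part (ii) is obtained under the
stronger hypothesis $\mu>\max\{\sqrt{4/c_1},\,2\tau\}$.

\section{Analysis of Distilled Sensing}\label{sec:proof}

\subsection{Distillation: Follow the Signs}

Draw all the $w_{i,j}$ in advance, including those that DS never uses. The
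set $I_j$ and the level $\sigma_j$ are determined by the noise before step
$j$, so they are independent of the noise at step $j$. For $1\le j\le k+1$
let
\begin{equation*}
  P_j:=\{i:w_{i,\ell}>0\text{ for all }\ell<j\}.
\end{equation*}
Each index belongs to $P_j$ independently with probability $2^{1-j}$. By
\eqref{eq:obs}, positive noise never eliminates a component, while
non-positive noise always eliminates a null one. Hence
\begin{equation}\label{eq:sandwich}
  P_j\ \subseteq\ I_j\ \subseteq\ P_j\cup\cS\qquad(1\le j\le k).
\end{equation}

\subsection{What the Final Threshold Returns}

For $p\ge3$ put $m:=p/\log p$. The choice of $k$ gives
$2\log p\le2^{k-1}\le4\log p$, that is,
\begin{equation}\label{eq:k}
  m/4\ \le\ 2^{1-k}p\ \le\ m/2 .
\end{equation}

\begin{lemma}\label{lem:main}
Let $p\ge3$ and $s\le m/4$, and suppose that $x_i\ge\mu$ for all $i\in\cS$.
Put $C:=\frac{4\delta}{c_1(2\delta-1)}+\frac1{c_k}$.
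\begin{enumerate}
\item[(a)] $\Pr(\hS\not\subseteq\cS)\le 8/m+1/\log p$.
\item[(b)] If $\mu\ge\tau$, then $\Pr(\hS=\emptyset)\le\exp(-s/(8\log p))$.
\item[(c)] If $\mu\ge2\tau$, then $\Pr(i\notin\hS)\le4C/\mu^2$ for every
  $i\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:sandwich}, $|I_k|\le m/4+|P_k|$. By \eqref{eq:k}, the
binomial variable $|P_k|$ has mean and variance at most $m/2$. Chebyshev's
inequality therefore gives
\begin{equation*}
  \Pr(|I_k|>m)\le\frac{m/2}{(m/4)^2}=\frac8m .
\end{equation*}
Now condition on the first $k-1$ steps, and suppose that $|I_k|\le m$. By the
tail bound $\Pr(\mathcal N(0,1)>t)\le e^{-t^2/2}$, a null component of $I_k$
enters $\hS$ with probability at most
\begin{equation*}
  e^{-\tau^2/(2\sigma_k^2)}=e^{-p/|I_k|}\le1/p .
\end{equation*}
There are at most $m$ such components, and $m/p=1/\log p$.

(b) If $i\in\cS\cap P_{k+1}$, then $i\in I_k$ by \eqref{eq:sandwich}, and
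$y_{i,k}>x_i\ge\tau$, so $i\in\hS$. Since $2^k\le8\log p$,
\begin{equation*}
  \Pr(\hS=\emptyset)\le\Pr(\cS\cap P_{k+1}=\emptyset)
  =(1-2^{-k})^s\le e^{-s/(8\log p)} .
\end{equation*}

(c) If $|\sigma_jw_{i,j}|<\mu/2$ for all $j\le k$, then every observation of
$x_i$ exceeds $\mu/2\ge\tau$, so $i\in\hS$. By independence,
$\E(\sigma_jw_{i,j})^2=\E\sigma_j^2$. The union bound, Chebyshev's inequality
and \eqref{eq:sandwich} now give
\begin{equation*}
  \Pr(i\notin\hS)\le\frac4{\mu^2}\sum_{j=1}^k\E\sigma_j^2
  \le\frac4{\mu^2}\sum_{j=1}^k\frac{s+2^{1-j}p}{R_j}.
\end{equation*}
For $j\le k$ we have $s\le m/4\le2^{1-j}p$ by \eqref{eq:k}. For $j<k$ we have
$R_j\ge c_1\delta^{j-1}p$ by \eqref{eq:budget}. Thus
\begin{equation}\label{eq:sum}
  \sum_{j=1}^k\frac{s+2^{1-j}p}{R_j}
  \le\frac2{c_1}\sum_{j=1}^{k-1}(2\delta)^{1-j}+\frac{2^{2-k}}{c_k}\le C,
\end{equation}
which proves (c).
\end{proof}

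\subsection{Proof of Theorem~\ref{thm:main}}

Whether $s=p^{1-\beta}$ or $s=0$, Lemma~\ref{lem:main} applies for all large
$p$. By (a), $\hS\subseteq\cS$ with probability tending to one. On this event
$\FDP(\hS)=0$, and if $x=0$ then $\hS=\emptyset$. The rest of (ii) is (b),
since $p^{1-\beta}/\log p\to\infty$. If $\mu\to\infty$, averaging (c) over
$i\in\cS$ gives $\E\,\NDP(\hS)\le4C/\mu^2\to0$, and Markov's inequality
completes the proof of (i). \hfill$\square$

\section{Concluding Remarks}\label{sec:remarks}

The proof makes little use of the form $s=p^{1-\beta}$. As written, it gives
part (i) whenever $1\le s\le p/(4\log p)$, and part (ii) if in addition
$s/\log p\to\infty$. It is remarked in \cite[Sec.~VI]{HCN} that the theorem
persists for $s$ as small as a constant times $\log\log\log p$. A few more
lines, given in the appendix, recover this and allow any rate of divergence.

\begin{proposition}\label{prop:sparse}
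Theorem~\ref{thm:main} remains true with $s=p^{1-\beta}$ replaced by any
sequence $s\to\infty$ such that $s\le p/(4\log p)$.
\end{proposition}

For DS, neither divergence assumption can be dropped. Suppose that all the
non-zero amplitudes equal $\mu$. The first step discards each signal
component independently with probability
$q=\Pr(\mathcal N(0,1)>\mu\sqrt{c_1})$. Hence $\E\,\NDP(\hS)\ge q$, and
localization fails if $\mu$ is bounded. Also
$\Pr(\hS=\emptyset)\ge q^s-o(1)$ by Lemma~\ref{lem:main}(a), so detection
fails if both $\mu$ and $s$ are bounded. Lower bounds for arbitrary adaptive
procedures are given in \cite{Castro}.

\appendices
\section{Detection of Sparser Signals}

We prove Proposition~\ref{prop:sparse}. In view of parts (a) and (c) of
Lemma~\ref{lem:main}, it remains to show that $\Pr(\hS=\emptyset)\to0$ when
$\mu\ge\tau$ and $s\to\infty$.

Put $v_j:=|P_j\cup\cS|/R_j>0$ and $V:=\sum_{j<k}v_j$. These variables depend
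only on the noise at the null components. Moreover, $\sigma_j^2\le v_j$ by
\eqref{eq:sandwich}, and $\E V\le C$ by \eqref{eq:sum}. For $i\in\cS$ define
\begin{equation*}
  A_i:=\bigl\{w_{i,j}>-\mu/\sqrt{v_j}\text{ for all }j<k,
  \text{ and }w_{i,k}>0\bigr\}.
\end{equation*}
On $A_i$, component $i$ survives each step $j<k$ and $y_{i,k}>\mu\ge\tau$, so
$i\in\hS$.

Cantelli's inequality states that $\Pr(Z\le-t)\le1/(1+t^2)$ for $t>0$ and any
$Z$ with mean zero and variance one. It follows that
$\Pr(Z>-t)\ge(1+t^{-2})^{-1}\ge e^{-1/t^2}$. Given the noise at the null
components, the events $A_i$ are therefore independent, each with probability
at least $\frac12e^{-V/\mu^2}$. This is at least $1/(2\sqrt s)$ when
$V\le\frac12\mu^2\log s$. Applying Markov's inequality to $V$, we obtain for
$s\ge2$
\begin{equation*}
  \Pr(\hS=\emptyset)\le\frac{2C}{\mu^2\log s}+e^{-\sqrt s/2},
\end{equation*}
which tends to zero. \hfill$\square$

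\end{document}
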